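\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\title{Cubical shadows and the width of transitive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the convex hull of every finite transitive set spanning $\R^d$ has a linear image of dimension $(\log d)^c$ that is almost a cube. Among all transitive sets, approximate ellipsoids are the only obstruction to large cubical images. We also show that in a $d$-dimensional normed space of nontrivial type and cotype $q$, every finite transitive set of unit vectors has width $O((\log d)^{-1/q})$, which is best possible. For the Euclidean norm this is a theorem of Green.
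\end{abstract}

\maketitle

\section{Introduction}

An orbit of a finite group cannot be spread evenly over a high dimensional sphere. Green \cite{Gre} proved this, answering a question of Zhao, by placing the orbit near a hyperplane. Sah, Sawhney and Zhao \cite{SSZ} placed it near a subspace of large codimension.

We call a set \emph{transitive} if it is an orbit of a compact group of linear isometries of a finite dimensional real normed space, and \emph{finite transitive} if the group is finite. Write $w_k(X)$ for the least $r$ such that $X$ lies within distance $r$ of a linear subspace of codimension $k$.

\begin{theorem}[\cite{Gre} for $k=1$, \cite{SSZ} in general]\label{thm:old}
There is a constant $C$ such that every finite transitive set $X$ of unit vectors in Euclidean $\R^d$ satisfies $w_k(X)=O(1/\sqrt{\log(d/k)})$ for $1\le k\le d/(\log 3d)^C$.
\end{theorem}

In affine terms, a vertex-transitive polytope is far from every ellipsoid. The theorem does not say what shape the polytope has instead, and its proofs rely throughout on orthogonality. Our first result finds a cube in every such polytope. We say that $X\subset\R^d$ has an \emph{$\eps$-cubical shadow of dimension $k$} if some linear map $T\colon\R^d\to\R^k$ satisfies
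\[
(1-\eps)[-1,1]^k\subseteq T(\conv X)\subseteq[-1,1]^k.
\]

\begin{theorem}\label{thm:cube}
For every $0<\eps<1$ there is $c>0$ such that, for all sufficiently large $d$, every finite transitive set spanning $\R^d$ has an $\eps$-cubical shadow of dimension at least $(\log d)^c$.
\end{theorem}

By Dvoretzky's theorem, the bodies that occur approximately as linear images of all high dimensional convex bodies are the ellipsoids. Theorem~\ref{thm:cube} settles the same question for vertex-transitive polytopes: the unavoidable images are exactly the zonoids, that is, the limits of linear images of cubes. It also explains why the width tends to zero. A set of Euclidean unit vectors with a $\frac12$-cubical shadow of dimension $k$ has $w_1(X)\le2/\sqrt k$, by the parallelogram law applied to the coordinates of $T$.

The whole sphere is transitive and has no large cubical shadow. Our second result says that it is essentially the only such set.

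\begin{theorem}\label{thm:compact}
For every $k$ and $0<\eps<1$ there is $D$ such that the following holds in every dimension $d$. If a transitive set $X$ spanning $\R^d$ has no $\eps$-cubical shadow of dimension $k$, then $\mathcal E\subseteq\conv(\pm X)\subseteq D\mathcal E$ for some ellipsoid $\mathcal E$.
\end{theorem}

Our third result removes the inner product from Theorem~\ref{thm:old}. Recall that a normed space has \emph{type $p$} and \emph{cotype $q$} with constant $K$ if, for all vectors $x_i$ and independent uniform signs $\eps_i$,
\[
K^{-1}\Big(\sum\nm{x_i}^q\Big)^{1/q}\le\Big(\E\Big\|\sum\eps_ix_i\Big\|^2\Big)^{1/2}\le K\Big(\sum\nm{x_i}^p\Big)^{1/p}.
\]
Every uniformly convex space has some type $p>1$ and some cotype $q<\infty$.

\begin{theorem}\label{thm:width}
Let $1<p\le2\le q<\infty$. Let $E$ be a normed space of dimension $d\ge2$ that has type $p$ and cotype $q$ with constant $K$. Every finite transitive set $X$ of unit vectors in $E$ satisfies
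\[
w_1(X)\lesssim(\log d)^{-1/q}.
\]
If $p=2$, then $w_k(X)\lesssim(\log(d/k))^{-1/q}$ for all $1\le k\le d/(\log 3d)^{300}$.
\end{theorem}

The constants implied by $\lesssim$ may depend on $p,q,K$ whenever type or cotype is assumed, and are otherwise absolute. Taking $p=q=2$ recovers Theorem~\ref{thm:old}. The following bounds go in the other direction.

\begin{theorem}\label{thm:lower}
For $2\le q<\infty$ and $1\le k\le d$ there is a finite transitive set of unit vectors in $\ell_q^d$ with $w_k(X)\ge(1+\log(d/k))^{-1/q}$. There is also a finite transitive set spanning $\R^d$ whose $\eps$-cubical shadows all have dimension at most $(1+\log d)/(1-\eps)^2$.
\end{theorem}

Since $\ell_q$ has type $2$ and cotype $q$, Theorem~\ref{thm:width} is sharp for every $q$. The hypothesis $p>1$ is also exactly what is needed. A Banach space with nontrivial type has finite cotype. One without it contains the spaces $\ell_1^d$ uniformly, and the coordinate vectors of $\ell_1^d$ have $w_1=1$.

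For infinite groups the closest earlier result is the dimension-free lower bound of Gorodski, Lange, Lytchak and Mendes \cite{GLLM} on diameters of quotients of round spheres. Theorem~\ref{thm:compact} is also related to Mazur's rotation problem, surveyed in \cite{CFR}. It implies that a finite dimensional space of type $p>1$ containing a transitive set of unit vectors with $w_1\ge\delta$ is isomorphic to Euclidean space, with a constant independent of the dimension. The infinite dimensional analogue is false, because the isometries of $L_p[0,1]$ have dense orbits on its unit sphere.

We do not determine the optimal dimension in Theorem~\ref{thm:cube}. If a constant distortion is allowed, our proof gives cubical images of $\conv(\pm X)$ of dimension $\gtrsim\sqrt{\log d}$.

\begin{conjecture}
If $X$ is a finite transitive set spanning $\R^d$, then $\conv(\pm X)$ has a linear image of dimension $\gtrsim\log d$ at bounded Banach--Mazur distance from a cube.
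\end{conjecture}

\section{Proof strategy}

The arguments in \cite{Gre,SSZ} split a representation into orthogonal blocks. In a general norm the projections onto these blocks need not be uniformly bounded. We instead prove a structure theorem that makes no reference to a particular norm. A finite linear group either is small, or admits many vectors whose signs it can change independently, even after several subfamilies have been translated arbitrarily.

From Green we take the idea of testing an orbit against functionals at many scales of sparsity. We also follow him and Collins \cite{Col} in using the generalized Fitting subgroup and the classification of finite simple groups. The use of delocalized random subspaces for $k>1$ comes from \cite{SSZ}.

\subsection{Preliminaries}

Throughout, $G$ is a compact group of linear isometries of a $d$-dimensional space $E$, and $X=Gx$ with $\nm x=1$. The group acts on $F=E^*$ by $(gf)(y)=f(g^{-1}y)$. Put
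\[
\nm f_X=\max_{y\in X}|f(y)|=\max_{g\in G}|(gf)(x)|.
\]
By duality, $w_k(X)$ is the minimum over $k$-dimensional subspaces $W\subseteq F$ of $\max\{\nm f_X:f\in W,\ \nm f\le1\}$. If $X$ spans $E$, we write $F_X$ for $F$ with the invariant norm $\nm\cdot_X$.

We write $p'$ for the conjugate exponent. If $E$ has type $p$, then $F$ has cotype $p'$. If $E$ has type $p>1$ and cotype $q$, then $F$ has type $q'$, by Pisier's $K$-convexity theorem \cite{PisK}. The constants depend only on $p,q,K$.

\begin{definition}
Give $E$ a $G$-invariant inner product. The \emph{entropy} $s(G)$ is the logarithm of the least number of sets of diameter at most $d^{-2}$, in the operator norm, that cover $G$.
\end{definition}

This does not depend on the invariant inner product, and it is the same for the action on $F$. Using the John ellipsoid of $E$, we see that $X$ has a $d^{-3/2}$-net of size at most $e^{s(G)}$.

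Vectors $\phi_i$ are \emph{$C$-unconditional} if $\nm{\sum\pm c_i\phi_i}\le C\nm{\sum c_i\phi_i}$ for all scalars $c_i$ and all signs. Fix a large absolute integer $C_0$.

\begin{definition}
A family $(\phi_i)_{i\in S}$ of nonzero vectors in a representation of $G$ is \emph{robust} if the following holds. For all $S_1,\dots,S_t\subseteq S$ and $g_1,\dots,g_t\in G$ there are $S_j'\subseteq S_j$ with
\[
|S_j\setminus S_j'|\le34\sum_{l<j}|S_l|
\]
such that the vectors $g_j\phi_i$, for $j\le t$ and $i\in S_j'$, are $C_0$-unconditional in every $G$-invariant norm.
\end{definition}

Taking $t=1$ shows that a robust family is itself $C_0$-unconditional.

\subsection{Reductions}

For a group $L$ acting orthogonally on $V$, let $[V,L]$ be the orthogonal complement of its fixed space. A \emph{simple factor} of the identity component $G^\circ$ is a connected normal subgroup with simple Lie algebra.

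\begin{theorem}\label{thm:structure}
Let $G\le\mathsf O(V)$ be compact, with $d=\dim V$ sufficiently large, and let $\log d\le\lambda\le d^{1/280}$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $s(G)\le d/\lambda$.
\item[(ii)] $V$ contains a robust family of size at least $d/\lambda^{140}$.
\item[(iii)] $G^\circ$ has a simple factor $L$ with $\dim L\ge\lambda$ and $\dim[V,L]\le(\dim L)^{1.1}$.
\end{enumerate}
\end{theorem}

The next two propositions treat the first two alternatives. In both, $d$ is sufficiently large, and parts (b) and (c) assume that $E$ is as in Theorem~\ref{thm:width}.

\begin{proposition}\label{prop:small}
Suppose that $s(G)\le d/\lambda$, where $\log d\le\lambda\le d$.
\begin{enumerate}
\item[(a)] If $X$ spans $E$, then $F_X$ contains $\ell_1^m$ with distortion $O(1)$, for some $m\gtrsim\log\lambda$.
\item[(b)] We have $w_1(X)\lesssim\lambda^{-1/p'}$.
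\item[(c)] If $p=2$, then $w_k(X)\lesssim\sqrt{k/d}+\lambda^{-1/2}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:robust}
Suppose that $F$ contains a robust family of sufficiently large size $n$.
\begin{enumerate}
\item[(a)] If $X$ spans $E$, then $F_X$ contains $\ell_1^m$ with distortion $O(1)$, for some $m\gtrsim\sqrt{\log n}$.
\item[(b)] We have $w_1(X)\lesssim(\log n)^{-1/q}$.
\item[(c)] If $p=2$ and $n\ge4k\log^4d$, then $w_k(X)\lesssim\big(\log\frac n{k\log^4d}\big)^{-1/q}$.
\end{enumerate}
\end{proposition}

\subsection{Putting everything together}

\begin{lemma}\label{lem:shadow}
For $K\ge1$ and $0<\eps<1$ there is $c>0$ such that the following holds for large $m$. If $F_X$ contains $\ell_1^m$ with distortion $K$, then $X$ has an $\eps$-cubical shadow of dimension at least $m^c$.
\end{lemma}

\begin{proof}
We first use James's blocking argument. Suppose that $t^2$ vectors of norm at most $1$ satisfy $\nm{\sum a_if_i}_X\ge K^{-1}\sum|a_i|$, and split them into $t$ blocks of size $t$. Either some block satisfies this inequality with $\sqrt K$ in place of $K$, or each block has a combination with $\sum|a_i|=1$ and norm less than $K^{-1/2}$. In the second case these combinations, multiplied by $\sqrt K$, satisfy the inequality with $\sqrt K$.

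After boundedly many steps we have $f_1,\dots,f_t$ of norm at most $1$, where $t$ is at least a fixed power of $m$, with $\nm{\sum a_if_i}_X\ge(1-\eps/2)\sum|a_i|$. Let $P\subseteq[-1,1]^t$ be the image of $\conv X$ under $(f_1,\dots,f_t)$. Then $\conv(\pm P)$ contains $(1-\eps/2)\sigma$ for each $\sigma\in\{\pm1\}^t$. Write this point as $\theta y-(1-\theta)y'$ with $y,y'\in P$. According as $\theta\ge1/2$ or not, we have $\nm{y-\sigma}_\infty\le\eps$ or $\nm{y'+\sigma}_\infty\le\eps$.

Thus $P$ comes within $\eps$ of at least half of the vertices of the cube. By the Sauer--Shelah lemma, these vertices take every sign pattern on some $\lfloor t/2\rfloor$ coordinates. The projection of $P$ to those coordinates has support function at least $(1-\eps)\nm\cdot_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cube} and~\ref{thm:width}]
We may assume that $d$ is large. Apply Theorem~\ref{thm:structure} to $F$ with $\lambda=d^{1/280}$. Since $G$ is finite, either $s(G)\le d/\lambda$ or there is a robust family of size at least $\sqrt d$. Parts (a) of the two propositions and Lemma~\ref{lem:shadow} give Theorem~\ref{thm:cube}. Parts (b) give the bound on $w_1$. For the bound on $w_k$, take $\lambda=\log d$ and use parts (c). Here $d/(k\log^{144}d)\ge\sqrt{d/k}$ by the assumption on $k$.
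\end{proof}

\subsection{Paper outline}

Sections~\ref{sec:small} and~\ref{sec:scales} prove Propositions~\ref{prop:small} and~\ref{prop:robust}. Section~\ref{sec:sources} gives three constructions of robust families, and Section~\ref{sec:structure} uses them to prove Theorem~\ref{thm:structure}. Section~\ref{sec:compact} treats alternative (iii) and proves Theorem~\ref{thm:compact}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Groups of small entropy}\label{sec:small}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $w=w_1(X)$ and $t=\lfloor\lambda/4\rfloor$. We claim that if $w\ge1/d$, then there are $x_1,\dots,x_t\in\pm X$ with
\begin{equation}\label{eq:maurey}
\E\Big\|\sum\eps_ix_i\Big\|\ge wt/16.
\end{equation}
This is Maurey's empirical method \cite{PisM}. By duality, the ball of radius $w$ lies in $\conv(\pm X)$. For $y$ in this ball, sample independent $x_1,\dots,x_t\in\pm X$ with mean $y$. If the claim fails, symmetrization gives $\E\nm{y-t^{-1}\sum x_i}\le w/8$. Now round each $x_i$ to a $d^{-3/2}$-net. This covers the ball by at most $(2e^{d/\lambda})^t<2^d$ balls of radius $w/2$, which is impossible by volume.

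Part (b) follows from \eqref{eq:maurey} and the type inequality.

For (a), give $E$ the norm with unit ball $\conv(\pm X)$, so that $w=1$ and $F=F_X$. Elton's theorem \cite{Elt} says that if $t$ unit vectors satisfy $\E\nm{\sum\eps_ix_i}\gtrsim t$, then $\gtrsim t$ of them are $O(1)$-equivalent to the basis of $\ell_1$. Label $2^m$ of these vectors as $x_\sigma$ with $\sigma\in\{\pm1\}^m$, where $m\gtrsim\log\lambda$. By Hahn--Banach there are functionals $f_i$ of norm $O(1)$ with $f_i(x_\sigma)=\sigma_i$. They satisfy $\nm{\sum a_if_i}_X\ge\sum|a_i|$.

For (c), the space $F$ has cotype $2$. By \cite{FLM} it has a subspace $F_0$ of dimension $\gtrsim d$ that is $2$-isomorphic to Euclidean space. We may assume $k\le\dim F_0$, since $w_k\le1$. Each point of $X$ restricts to a functional on $F_0$ of Euclidean length $O(1)$. Let $W$ be a uniformly random $k$-dimensional subspace of $F_0$. By concentration on the sphere and a union bound, with positive probability all points of our net have restrictions to $W$ of length $\lesssim\sqrt{(k+d/\lambda)/d}$. Passing from the net to $X$ adds at most $d^{-3/2}$.
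\end{proof}

\section{Functionals at many scales}\label{sec:scales}

Let $(\phi_i)_{i\in S}$ be a robust family in $F$. For $f=\sum c_i\phi_i$ and $B\subseteq S$, write $f_B=\sum_{i\in B}c_i\phi_i$. Let $\nu_0(c)$ be the maximum of $\nm{\sum\pm c_i\phi_i}$ over all signs, so that $\nm f\le\nu_0(c)\le C_0\nm f$. For $r\ge2$ consider the condition
\begin{equation}\label{eq:lower}
\nu(c):=\max_{S=B_1\sqcup\dots\sqcup B_t}\Big(\sum_l\nu_0(c1_{B_l})^r\Big)^{1/r}\le K_1\nu_0(c)\qquad\text{for all }c.
\end{equation}
It holds with $K_1\lesssim1$ if $F$ has cotype $r$. We first rescale the family so that its sum is evenly spread. The extremal choice below is the one used in Lozanovskii's factorization \cite{Loz}.

\begin{lemma}\label{lem:flat}
Assume \eqref{eq:lower}. Any $m$ of the vectors $\phi_i$ have positive multiples $\psi_i$ such that, for all scalars $c_i$ and all subsets $B$ of these $m$ indices,
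\[
\Big\|\sum c_i\psi_i\Big\|\ge\frac1m\sum|c_i|,\qquad
\Big\|\sum_{i\in B}c_i\psi_i\Big\|\le2C_0K_1\Big(\frac{|B|}m\Big)^{1/r}\max_{i\in B}|c_i|.
\]
\end{lemma}

\begin{proof}
Restrict $\nu$ to these $m$ coordinates. It is a sign-invariant norm, and $\nu(c)^r\ge\nu(c1_B)^r+\nu(c1_{B^c})^r$. Choose a positive vector $a$ maximizing $\prod a_i$ subject to $\nu(a)=1$. For $c\ge0$ and $\theta>0$, maximality gives $\prod(1+\theta c_i)\le(1+\theta\nu(ca))^m$. Letting $\theta\to0$ yields $\nu(ca)\ge m^{-1}\sum c_i$. In particular $\nu(a1_{B^c})\ge1-|B|/m$, and so
\[
\nu(a1_B)^r\le1-(1-|B|/m)^r\le r|B|/m.
\]
Take $\psi_i=C_0K_1a_i\phi_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:robust}(a)]
We work in $F_X$. Let $r=\lceil\sqrt{\log n}\,\rceil$ and $M=2^r$. Suppose that some $M$ disjointly supported vectors, each with $\nu_0\ge1$, have a sum with $\nu_0<4$. They span a copy of $\ell_\infty^M$ with distortion at most $4C_0$. Since $\ell_\infty^M$ contains $\ell_1^r$, we are done in this case.

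Otherwise, by induction, any $M^i$ disjointly supported vectors with $\nu_0>4^{-i}$ have a sum with $\nu_0>1$. If $\nu_0(c)=1$, it follows that $\nu(c)^r\le\sum_{i\ge1}M^i4^{-(i-1)r}\le4^r$. So \eqref{eq:lower} holds with $K_1=4$.

Let $R=(1100C_0)^r$ and $m=\lfloor\log n/\log R\rfloor\gtrsim\sqrt{\log n}$. For $1\le j\le m$, choose $S_j\subseteq S$ of size $R^j$, and let $f_j$ be the sum of the vectors given by Lemma~\ref{lem:flat}. Choose $g_j$ with $|(g_jf_j)(x)|=\nm{f_j}_X\ge1$. Let $S_j'$ be given by robustness, and put $u_j=g_j(f_j)_{S_j'}$. The deleted part has norm at most $8C_0(68/R)^{1/r}\le1/2$. Thus $|u_j(x)|\ge1/2$, while $\nm{u_j}_X\le8C_0$. Changing signs and evaluating at $x$ gives $\nm{\sum a_ju_j}_X\ge(2C_0)^{-1}\sum|a_j|$.
\end{proof}

For sharp bounds on the width we use every dyadic scale. The next lemma plays the part of Selberg's inequality in \cite{Gre,SSZ}.

\begin{lemma}\label{lem:scales}
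Suppose that $F$ has type $q'$, and fix $\alpha>0$. For $j$ in a finite set $J$ of nonnegative integers, let $f_j$ be a combination of the $\phi_i$ with $i\in S_j$, where $|S_j|=2^j$. Assume that $\nm{(f_j)_B}\lesssim(|B|/2^j)^\alpha$ for all $B\subseteq S_j$. Then
\[
\sum_{j\in J}\nm{f_j}_X\lesssim_\alpha|J|^{1/q'}.
\]
\end{lemma}

\begin{proof}
After changing the signs of some $f_j$, choose $g_j$ with $(g_jf_j)(x)=\nm{f_j}_X$. It suffices to bound $\nm{\sum g_jf_j}$.

Put $R_j^0=S_j$. At stage $\ell=1,2,\dots$, apply robustness to the sets $R_j^{\ell-1}$, in increasing order of $j$, separately in each residue class modulo $\ell$. Let $R_j^\ell\subseteq R_j^{\ell-1}$ be the deleted set. Then $|R_j^\ell|\le68\cdot2^{j-\ell}$ for all $\ell\ge0$, so these sets are eventually empty.

Let $u_{j,\ell}=g_j(f_j)_B$ with $B=R_j^{\ell-1}\setminus R_j^\ell$. We have $g_jf_j=\sum_\ell u_{j,\ell}$ and $\nm{u_{j,\ell}}\lesssim_\alpha2^{-\alpha\ell}$. For $j$ in one residue class modulo $\ell$, the vectors $u_{j,\ell}$ are $C_0$-unconditional. Their sum therefore has norm at most
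\[
C_0\,\E\Big\|\sum_j\eps_ju_{j,\ell}\Big\|\lesssim_\alpha2^{-\alpha\ell}|J|^{1/q'}.
\]
The lemma follows because $\sum_\ell\ell2^{-\alpha\ell}$ converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:robust}(b) and (c)]
For (b), use Lemma~\ref{lem:flat} with $r=p'$ and $m=2^j$, for each $j\ge0$ with $2^j\le n$. The sums $f_j=\sum\psi_i$ have norm at least $1$. By Lemma~\ref{lem:scales}, one of them has $\nm{f_j}_X\lesssim(\log n)^{-1/q}$.

For (c), let $J=\{j:k\log^4d\le2^j\le n\}$. Fix $j\in J$, put $m=2^j$, and take $\psi_1,\dots,\psi_m$ from Lemma~\ref{lem:flat} with $r=2$. Since $m/k$ is large, an $m\times k$ standard Gaussian matrix $\Gamma$ has the following two properties with positive probability. First, $\nm{\Gamma z}_1\ge\frac m2\nm z_2$ for all $z$. Second, for all $b$, every $b\times k$ submatrix has operator norm $\lesssim\sqrt k+\sqrt{b\log(2m/b)}$. The first is the usual Euclidean section of $\ell_1^m$ \cite{FLM}. The second follows from Gaussian concentration and a union bound over the $\binom mb$ sets of rows.

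Let $W_j=\{\sum(\Gamma z)_i\psi_i:z\in\R^k\}$, which has dimension $k$. Choose a unit vector $f_j=\sum c_i\psi_i\in W_j$ maximizing $\nm{f_j}_X$. Lemma~\ref{lem:flat} gives $c=\Gamma z$ with $\nm z_2\le2$. Hence the $b$-th largest of the $|c_i|$ is $\lesssim\sqrt{\log(2m/b)}+\sqrt{k/b}$. Split each coefficient according to these two terms, so that $f_j=f_j'+f_j''$. Grouping coefficients dyadically by rank and applying Lemma~\ref{lem:flat}, we obtain
\[
\nm{(f_j')_B}\lesssim\sum_{b\le|B|}\sqrt{\frac bm\log\frac{2m}b}\lesssim\Big(\frac{|B|}m\Big)^{1/4},
\qquad
\nm{f_j''}\lesssim\sum_{b\le m}\sqrt{\frac km}\lesssim\frac1{\log d},
\]
where $b$ runs over powers of $2$. Since $|J|\lesssim\log d$, Lemma~\ref{lem:scales} gives $\sum_j\nm{f_j}_X\lesssim|J|^{1/q'}$. Some $W_j$ therefore shows that $w_k(X)\lesssim|J|^{-1/q}$.
\end{proof}

\section{Robust families}\label{sec:sources}

In this section and the next, $G\le\mathsf O(V)$ is compact. In each construction we process $S_1,S_2,\dots$ in order and never delete a vector retained at an earlier step.

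\subsection{Abelian normal subgroups}

A set of characters is \emph{quasi-independent} if it satisfies no nontrivial relation with exponents in $\{0,\pm1\}$. We use Pisier's entropy characterization of Sidon sets.

\begin{theorem}[Pisier \cite{PisS}]\label{thm:sidon}
For every $\alpha>0$ there is $C(\alpha)$ such that the following holds. Let $\Lambda$ be a set of nontrivial characters of a compact abelian group $A$. Suppose that for every finite $B\subseteq\Lambda$ there are at least $e^{\alpha|B|}$ points of $A$ that are $\alpha$-separated in the pseudometric $\max_{\chi\in B}|\chi(a)-\chi(a')|$. Then every function $\Lambda\to[-1,1]$ has the form $\chi\mapsto\int\chi\,d\mu$ for a complex measure $\mu$ of total variation at most $C(\alpha)$.
\end{theorem}

(Uniformity of the constant follows from the qualitative statement by taking disjoint unions in a product of groups.)

\begin{lemma}\label{lem:abelian}
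Let $A$ be a closed abelian normal subgroup of $G$, and let $S$ be a quasi-independent set of characters of $A$ occurring in $V\otimes\mathbb C$. Then $V$ contains a robust family of size $|S|$.
\end{lemma}

\begin{proof}
For $\chi\in S$, let $\phi_\chi$ be a nonzero real vector in the sum of the weight spaces of $\chi$ and $\bar\chi$. Any translate of a subfamily again has this form, for another quasi-independent set.

Let $a\in A$ be Haar random. For each weight $\chi$ let $\zeta_\chi$ be a random sign with $\mathbb P(\zeta_\chi=1\mid a)=\frac12+\frac14\re\chi(a)$, these signs being independent given $a$. Consider the mutual information
\[
h(B)=I(a;\zeta_B)=\mathsf H(\zeta_B)-\sum_{\chi\in B}\mathsf H(\zeta_\chi\mid a).
\]
It is monotone and submodular, and $h(B)\le|B|$. Write $h(B\mid T)=h(B\cup T)-h(T)$. If $B$ is quasi-independent, then every nonempty product of its signs has mean zero, so they are independent and uniform. Pinsker's inequality then gives
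\begin{equation}\label{eq:info}
h(B)=\sum_{\chi\in B}I(a;\zeta_\chi)\ge\sum_{\chi\in B}\tfrac18\E(\re\chi)^2\ge|B|/16.
\end{equation}

At step $j$, let $T$ be the set of characters retained so far. From $g_jS_j$ first delete the characters equal or conjugate to a member of $T$. There are at most $|T|$ of these. Next delete the union $D$ of a maximal disjoint collection of sets $B$ with $h(B\mid T)<|B|/32$. By \eqref{eq:info} and submodularity,
\[
|D|/16\le h(D)\le h(T)+h(D\mid T)\le|T|+|D|/32.
\]
Hence $|D|\le32|T|$, and the number of deletions is within the allowed bound.

Let $U$ be the set of all retained characters. By the chain rule and submodularity, $h(B)\ge|B|/32$ for every $B\subseteq U$. Fix such a set $B$, and let $a_1,\dots,a_N$ be a maximal $\frac18$-separated set in its pseudometric. Let $\iota$ be the index of a point nearest to $a$. The relative entropy of the law of $\zeta_\chi$ at $a$ with respect to its law at $a_\iota$ is at most $(1/32)^2/(3/16)=1/192$. Therefore
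\[
|B|/32\le h(B)\le\log N+\sum_{\chi\in B}I(a;\zeta_\chi\mid\iota)\le\log N+|B|/192.
\]
Thus $\log N\ge|B|/64$. Conjugating a character does not change the pseudometric, so Theorem~\ref{thm:sidon} applies to $U\cup\bar U$ with $\alpha=1/128$.

No two distinct members of $U$ are conjugate. Any choice of signs on $U$ therefore extends to a conjugation-invariant function on $U\cup\bar U$. Let $\mu$ represent this function. Then $\re\mu$ also represents it. The operator $\int a\,d(\re\mu)(a)$ multiplies each retained vector by its sign, and it has norm at most $C(1/128)$ in every invariant norm.
\end{proof}

\subsection{Commuting subgroups}

Let $Q$ be a finite set of pairwise commuting closed subgroups of $G$ that is invariant under conjugation. We say that a nonzero vector has \emph{support} $\sigma\subseteq Q$ if it averages to zero over each $L\in\sigma$ and is fixed by each $L\in Q\setminus\sigma$.

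\begin{lemma}\label{lem:factors}
Vectors whose supports are pairwise disjoint and have the same size $b\ge1$ form a robust family.
\end{lemma}

\begin{proof}
We mark one group in the support of each retained vector. Suppose that $t$ vectors have been retained before step $j$. Among the translates considered at this step, delete those whose support contains a marked group. Also delete those whose support lies in the union of the $t$ earlier supports. These translates have disjoint supports of size $b$, so each rule deletes at most $t$ of them. For each remaining vector, mark a group in its support that lies in no earlier support.

In the end, averaging over a marked group kills its own vector and fixes all other retained vectors. Averaging is a contraction in every invariant norm. Thus removing terms from a linear combination never increases its norm, and the retained vectors are $2$-unconditional.
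\end{proof}

By the \emph{natural module} of the alternating group $A_n$ we mean the sum-zero hyperplane in $\R^n$.

\begin{lemma}\label{lem:alternating}
Suppose that each $L\in Q$ is an alternating group of degree $n_L\ge7$, and that $V$ contains a copy of its natural module on which the other members of $Q$ act trivially. Then $V$ contains a robust family of size $\sum_L\lfloor n_L/3\rfloor$.
\end{lemma}

\begin{proof}
Identify the points permuted by $L$ with its subgroups of index $n_L$. Then $G$ permutes the disjoint union of these point sets. Choose $\lfloor n_L/3\rfloor$ disjoint triples for each $L$. To a triple $\{a,b,c\}$ attach the vector $e_a-e_b$ in the given module. This vector averages to zero over the powers of a $3$-cycle on its triple. It is fixed by every $3$-cycle, in any member of $Q$, on a disjoint triple. The same holds for its translates.

At step $j$, delete the translated triples that meet an earlier one. There are at most $3\sum_{l<j}|S_l|$ of them. The retained vectors are $2$-unconditional as in the previous proof.
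\end{proof}

\section{Compact linear groups}\label{sec:structure}

We use the following known facts. The first two depend on the classification of finite simple groups.
\begin{itemize}
\item Every finite simple group $\Sigma$ has two generators, so $|\Aut\Sigma|\le|\Sigma|^2$.
\item If a nonabelian simple group $\Sigma$ has a nontrivial complex projective representation of degree at most $d$, then either $\Sigma=A_n$ with $n\lesssim d$, or $\log|\Sigma|\lesssim\log^2d$ \cite{LS}.
\item For large $n$, the only nontrivial irreducible complex representation of $A_n$ or its double cover of degree at most $n^{1.1}$ is the natural module.
\item In a finite group, the components (quasisimple subnormal subgroups) commute with each other. An element centralizing all components and the Fitting subgroup lies in the Fitting subgroup \cite[\S31]{Asc}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
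Let $G_s=[G^\circ,G^\circ]$, and let $H$ be its centralizer in $G$. Then $H^\circ$ is a torus. Choose $A$ maximal among the abelian normal subgroups of $G$ with $H^\circ\le A\le H$, and let $C$ be the centralizer of $A$ in $H$. The group $C/A$ is finite. Every abelian normal subgroup of $G$ contained in $C$ lies in $A$.

Let $S$ be a maximal quasi-independent set of weights of $A$ on $V\otimes\mathbb C$, and put $\rho=|S|$. Every weight is a product of members of $S$ with exponents in $\{0,\pm1\}$. In particular, $S$ separates the points of $A$.

For each component of $C/A$, the derived group of its preimage in $C$ is finite and quasisimple, because $A$ is central in $C$. These groups commute, by the three subgroups lemma. Let $\mathcal L$ consist of these groups and the simple factors of $G^\circ$. Its members are perfect, commute pairwise, and are permuted by $G$. Define
\[
\omega(L)=\begin{cases}\dim L&\text{if $L$ is a simple factor of $G^\circ$,}\\ n&\text{if }L/Z(L)\cong A_n,\\1&\text{otherwise.}\end{cases}
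\]

Decompose $V=\bigoplus V_i$ into irreducible modules for the product of all $L\in\mathcal L$. Let $\sigma_i$ be the set of $L$ acting nontrivially on $V_i$. This is the support of every nonzero vector in $V_i$. An irreducible complex constituent of $V_i$ is a tensor product with a factor of dimension at least $2$ for each $L\in\sigma_i$. Hence $|\sigma_i|\le\log_2d\le2\lambda$, and
\begin{equation}\label{eq:supports}
\sum_{L\in\mathcal L}\dim[V,L]\le2\lambda d.
\end{equation}

\emph{Bounding the entropy.} We claim that
\begin{equation}\label{eq:entropy}
s(G)\lesssim\Big(1+\rho+\sum_{L\in\mathcal L}\omega(L)\Big)\log^2d.
\end{equation}
Let $N/A$ be the Fitting subgroup of $C/A$. Then $N$ is nilpotent and normal in $G$, and its center is $A$. If $N$ had class at least $3$, the penultimate nontrivial term of its lower central series would be abelian and normal in $G$, hence central, which is impossible. So $[N,N]\le A$.

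For $\chi\in S$, let $R_\chi=\{y\in N:\chi([y,N])=1\}$. These subgroups are normalized by $C$, and their intersection is $A$. On the weight space of $\chi$, elements in distinct cosets of $R_\chi$ act by linearly independent operators. Indeed, these operators are eigenvectors for conjugation by $N$ with distinct characters. Thus $[N:R_\chi]\le d^2$. It follows that $|N/A|\le d^{2\rho}$. Also, the image of $C$ in $\Aut(N/A)$ embeds in $\prod_\chi\Aut(N/R_\chi)$. Each $N/R_\chi$ has $O(\log d)$ generators, so this image has order $\exp(O(\rho\log^2d))$.

Suppose that $C/A$ has $t$ components. It acts on their product through a group of order at most $t!\prod|\Aut(L/Z(L))|$, where $L$ runs over the finite members of $\mathcal L$. By \eqref{eq:supports} we have $|\mathcal L|\le2\lambda d$. The facts listed above now bound $\log|C/A|$ by the right side of \eqref{eq:entropy}.

Next, $[H:C]\le d^\rho$, since an automorphism of $A$ is determined by the images of the weights in $S$. If $G^\circ$ has $u$ simple factors, then $[G:G_sH]\le6^uu!$, since this quotient embeds in the outer automorphism group of the Lie algebra of $G_s$. Thus $\log[G:G_sA]$ also obeys the bound in \eqref{eq:entropy}.

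It remains to cover $A$ and $G_s$ by sets of diameter $d^{-2}/2$. For $A$ we need only $d^{O(\rho)}$ sets, obtained by specifying each $\chi\in S$ to accuracy $d^{-4}$. Every element of $G_s$ is the exponential of an element of its Lie algebra of operator norm at most $2\pi d^2$. This holds because a maximal torus is generated by at most $d$ simple coroots, each having integer eigenvalues of size at most $d$. The exponential map is $1$-Lipschitz on skew-symmetric matrices, so $d^{O(\dim G_s)}$ sets cover $G_s$. This proves \eqref{eq:entropy}.

\emph{Finding a robust family.} Suppose that (i) fails. Then $\rho+\sum\omega(L)\ge d/\lambda^4$. If $\rho\ge d/(2\lambda^4)$, Lemma~\ref{lem:abelian} gives (ii). Otherwise discard every $L$ with $\dim[V,L]>\lambda^6\omega(L)$. By \eqref{eq:supports} the discarded groups have total weight $\omega$ at most $2d/\lambda^5$. So the remaining groups have total weight at least $2d/\lambda^5$.

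Let $Q$ consist of the remaining groups with $\omega(L)\le\lambda^{60}$. This set is invariant under $G$. Suppose first that its weight is at least $d/\lambda^5$. Then $|Q|\ge d/\lambda^{65}$, and each member of $Q$ lies in at least one and at most $\lambda^{66}$ of the sets $\sigma_i$. At least $|Q|/(2\lambda)^2$ of the sets $\sigma_i\cap Q$ have a common nonzero size. A greedy choice finds at least $|Q|/((2\lambda)^3\lambda^{66})\ge d/\lambda^{140}$ pairwise disjoint sets among them. Lemma~\ref{lem:factors} gives (ii).

Otherwise the remaining groups with $\omega(L)>\lambda^{60}$ have weight at least $d/\lambda^5$. Each satisfies $\dim[V,L]\le\omega(L)^{1.1}$. If one is a simple factor of $G^\circ$, then (iii) holds. If none is, then each is an alternating group, and $[V,L]$ is a sum of natural modules. Two of them, of degrees $n\le n'$, cannot both lie in some $\sigma_i$, since $(n-1)(n'-1)>n^{1.1}$. Lemma~\ref{lem:alternating} gives (ii).
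\end{proof}

\section{Infinite transitive sets}\label{sec:compact}

We now prove Theorem~\ref{thm:compact}. Suppose that $X$ has no $\eps$-cubical shadow of dimension $k$, and give $F$ the norm $\nm\cdot_X$. In this section, \emph{bounded} means bounded in terms of $k$ and $\eps$.

By Lemma~\ref{lem:shadow}, copies of $\ell_1^m$ in $F$ with any given distortion have bounded dimension. The same then holds for $\ell_\infty^m$. By Proposition~\ref{prop:robust}(a), robust families in $F$ have bounded size.

Every $G$-invariant subspace $V\subseteq F$ carries the norm defined by a transitive set, namely the image of $X$ in $V^*$. Suppose that $\dim V$ is sufficiently large, and apply Theorem~\ref{thm:structure} with $\lambda=(\dim V)^{1/280}$. Alternative (ii) is excluded, and so is (i), by Proposition~\ref{prop:small}(a). We obtain a simple factor $L$ of $G^\circ$, of dimension as large as we wish, with
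\begin{equation}\label{eq:classical}
0<\dim[V,L]\le(\dim L)^{1.1}.
\end{equation}

The representations of such small degree are known (see \cite[Theorem~5.1]{Lub}). As far as its action on $V$ is concerned, we may identify $L$ with $\mathsf{SO}(n)$, $\mathsf{SU}(n)$ or $\mathsf{Sp}(n)$. Let $\K$ be $\R$, $\mathbb C$ or $\mathbb H$, respectively. Each nontrivial real irreducible constituent is either $\K^n$ or one of the following \emph{matrix modules}:
\begin{itemize}
\item for $\mathsf{SO}(n)$, the skew-symmetric or the traceless symmetric matrices;
\item for $\mathsf{SU}(n)$, the symmetric, the skew-symmetric or the traceless Hermitian matrices;
\item for $\mathsf{Sp}(n)$, the skew-Hermitian or the traceless Hermitian matrices.
\end{itemize}

\begin{lemma}\label{lem:classical}
There are bounded $n_0$ and $b_0$ such that, if \eqref{eq:classical} holds and $n\ge n_0$, then $[V,L]$ is a sum of at most $b_0$ copies of $\K^n$.
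\end{lemma}

\begin{proof}
Let $Q$ be the set of conjugates of $L$ in $G$. Take a nontrivial irreducible submodule of $V$ for their product. Its support has size $1$ or $2$, since $n^3>(\dim L)^{1.1}$. As $G$ is transitive on $Q$, this support has at least $|Q|/4$ pairwise disjoint translates. By Lemma~\ref{lem:factors}, $|Q|$ is bounded.

For a $\K$-subspace $U\subseteq\K^n$, let $L(U)$ be the subgroup fixing $U^\perp$ pointwise. Say that $f\in V$ \emph{lives on} $U$ if it is fixed by $L(U^\perp)$ and averages to zero over $L(U)$. Vectors living on mutually orthogonal subspaces are $2$-unconditional, by averaging. Call a unit vector $f$ \emph{$m$-diffuse} if $\nm{hf-f}\le1/2$ for all $h\in L$ with $\rank(h-1)\le2m+1$.

We claim that for each $m$ there is $b(m)$, depending only on $m,k,\eps$, with the following property. If $n\ge b(m)$ and $V$ contains a matrix module or $b(m)$ copies of $\K^n$, then some $m$-diffuse vector lives on a subspace of dimension at most $b(m)$.

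We take $f=\phi_1+\dots+\phi_t$, where the $\phi_i$ are unit vectors living on mutually orthogonal $5$-dimensional subspaces $U_i$. They span a copy of $\ell_\infty^t$ with distortion $O(\nm f)$, so $\nm f\to\infty$ uniformly as $t\to\infty$. It suffices to choose them so that $\nm{hf-f}$ is bounded in terms of $m$ alone, and then to normalize $f$.

Suppose first that $V$ contains $b$ copies of $\K^n$, viewed as the $n\times b$ matrices. For a row $z$ and a unit column $u$, the number $\nm{uz}$ does not depend on $u$. It defines a norm on rows that is invariant under unit scalars. If $b$ is large in terms of $t$, Dvoretzky's theorem gives rows $z_1,\dots,z_t$ of norm $1$ with $\nm{\sum a_iz_i}\le2\nm a_2$ for real $a$. The same holds with constant $8$ for $a\in\K^t$. Take $\phi_i=e_iz_i$, with $e_i\in U_i$ a unit vector. The matrix $h-1$ is a sum of at most $2m+1$ matrices $uv^*$ with $\nm u_2=1$ and $\nm v_2\le2$. Hence $\nm{hf-f}\le16(2m+1)$.

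In a matrix module, take a unit vector $\phi_1$ in the top left $5\times5$ corner, and let the other $\phi_i$ be translates of it along the diagonal. Then $hf-f$ has rank at most $4m+2$, and its matrix operator norm is at most twice that of $\phi_1$. It is therefore an $L$-translate of a matrix $v$ in the corner of size $4m+5$. This corner is an irreducible module $M$ for the smaller classical group. Schur orthogonality, for the Frobenius inner product and Haar measure on that group, gives
\[
v=\frac{\dim M}{\langle\phi_1,\phi_1\rangle}\int\langle v,g\phi_1\rangle\,g\phi_1\,dg.
\]
So $\nm v$ is bounded in terms of $m$. This proves the claim.

Put $m_1=1$ and $m_{j+1}=b(m_1)+\dots+b(m_j)$. Let $t$ be large and bounded, and choose $n_0,b_0$ large in terms of $t$. If the conclusion fails, the claim gives $m_j$-diffuse vectors $f_j$ for all $j\le t$. Choose $g_j$ with $|(g_jf_j)(x)|=1$. At least $t/|Q|$ of the $g_j$ lie in one left coset of the normalizer of $L$. Keep only these indices. After translating $x$, we may assume that these $g_j$ normalize $L$. Automorphisms of $L$ preserve $\rank(h-1)$ and permute the subgroups $L(U)$, respecting dimension and orthogonality. So $g_jf_j$ is still $m_j$-diffuse, and it lives on a subspace $U$ of dimension at most $b(m_j)$.

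We move these vectors one at a time. Let $Z$ be the sum of the subspaces on which the previously moved vectors live, so $\dim Z\le m_j$. Let $h_j\in L$ exchange the projection of $Z$ to $U$ with a subspace orthogonal to $U+Z$, correcting the determinant on one further line if necessary. Then $\rank(h_j-1)\le2m_j+1$ and $h_jU\perp Z$. The unit vectors $u_j=h_jg_jf_j$ are $2$-unconditional and satisfy $|u_j(x)|\ge1/2$. They span a copy of $\ell_1$ of dimension at least $t/|Q|$ with distortion at most $4$. This is a contradiction for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We may assume $n_0>4b_0^2+2$. Start with $V=F$. While $\dim V$ is sufficiently large, choose $L$ as in \eqref{eq:classical} with $n\ge n_0$, and replace $V$ by the subspace fixed by all conjugates of $L$.

By Lemma~\ref{lem:classical}, the commutant of $L$ on $[V,L]$ has dimension at most $4b_0^2$. So every other factor chosen in this process, including the conjugates, acts trivially on $[V,L]$. We end with
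\[
F=V_0\oplus\bigoplus_L[F,L],
\]
where $\dim V_0$ is bounded and each chosen factor acts nontrivially only on its own summand. Lemma~\ref{lem:factors} bounds the number of summands. The projections onto them have norm at most $2$, by averaging. It therefore suffices to show that each $[F,L]$ is at bounded distance from Euclidean space.

Write this summand as the $n\times b$ matrices over $\K$, with $b\le b_0$. The John ellipsoid of the norm $z\mapsto\nm{uz}$ on rows is invariant under unit scalars. After a change of basis in $\K^b$, this norm is thus within a factor $2\sqrt b$ of the standard one. Every matrix has the form $f=\sum_{i\le b}u_iz_i$ with orthonormal columns $u_i$. Since $L$ can change the signs of the $u_i$,
\[
\max_i\nm{u_iz_i}\le\nm f\le\sum_i\nm{u_iz_i}.
\]
So $\nm f$ is within a bounded factor of the Frobenius norm. Hence $F$ is at bounded distance from Euclidean space. So is its dual, whose unit ball is $\conv(\pm X)$.
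\end{proof}

\section{Lower bounds}\label{sec:lower}

The examples are versions of those in \cite{Gre,SSZ}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $a_i=\max(i,k)^{-1/q}$, so that $\nm a_q^q\le1+\log(d/k)$. Let $X$ be the orbit of $a/\nm a_q$ under signed permutations, and let $W\subseteq\ell_{q'}^d$ have dimension $k$. An extreme point of $W\cap[-1,1]^d$ has at least $k$ coordinates of modulus $1$. Rescale it to a unit vector $f\in W$, and let $f_1^*\ge\dots\ge f_d^*$ be the moduli of its coordinates. Then $f_i^*\le\max(i,k)^{-1/q'}$, or equivalently $(f_i^*)^{q'-1}\le a_i$. Therefore
\[
\nm a_q\nm f_X=\sum_ia_if_i^*\ge\sum_i(f_i^*)^{q'}=1,
\]
which proves the first assertion.

Now take $q=2$ and $k=1$. The body $\conv X$ is symmetric and lies between Euclidean balls whose radii have ratio $\sqrt{1+\log d}$. Each of its linear images lies between two ellipsoids with the same ratio. An $m$-dimensional cube has Banach--Mazur distance $\sqrt m$ from the ball. So an $\eps$-cubical shadow of dimension $m$ forces $(1-\eps)\sqrt m\le\sqrt{1+\log d}$.
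\end{proof}

\end{document}
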